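\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\sGP}{\underline{GP}}
\DeclareMathOperator{\fd}{mod}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
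\newcommand{\mut}{\mathrm{m}}
\newcommand{\sA}{\underline{A}}
\newcommand{\sQ}{\underline{Q}}
\newcommand{\sW}{\underline{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\title{Calabi--Yau properties and rigidity of dimer models on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every consistent dimer model on a compact oriented surface with boundary has a bimodule internally $3$-Calabi--Yau dimer algebra, whether or not it has a perfect matching. If the quotient of this algebra by the boundary idempotent is finite-dimensional, then the potential on the mutable subquiver is rigid, and the Gorenstein projective modules over the boundary algebra categorify the associated cluster algebra. No Noetherian hypothesis is needed. As a consequence, we obtain a Frobenius exact categorification of the Fock--Goncharov cluster algebra for $\mathrm{SL}_k$, with its boundary coefficients, on every unpunctured marked surface.
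\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

A dimer model is a quiver $Q$ cutting an oriented surface into faces bounded by oriented cycles. The part $F$ of $Q$ on the boundary of the surface is frozen, and the signed sum of the faces is a potential $W$. These data determine a cluster algebra $\mathscr{A}_Q$ with frozen variables, a dimer algebra $A$, and a boundary algebra $B=eAe$, where $e$ is the sum of the idempotents at frozen vertices. The model is called consistent if its strands, lifted to the universal cover, obey the axioms of a Postnikov diagram.

For a connected Postnikov diagram in the disc, Pressland \cite[Thms.~1, 2]{P22} proved that the completed dimer algebra is bimodule internally $3$-Calabi--Yau, and that the Gorenstein projective modules over its boundary algebra categorify $\mathscr{A}_Q$. The strongest extension known to us is that of Berggren and Serhiyenko \cite[Thm.~2, Cor.~3]{BS}. They prove the Calabi--Yau property for consistent models on any surface, provided that every arrow lies in a perfect matching. They obtain a categorification if moreover the model is Noetherian, has no loops or $2$-cycles, and has finite-dimensional quotient by $e$.

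We remove the hypotheses on perfect matchings and Noetherianity. Our algebras are defined over an arbitrary field $\KK$, and are not completed unless we say so.

\begin{mainthm}[Theorem~\ref{t:cy}]\label{m:cy}
The dimer algebra of any consistent dimer model is bimodule internally $3$-Calabi--Yau with respect to $e$.
\end{mainthm}

For closed surfaces this is Davison's theorem \cite{Da}; see also Broomhead \cite{Br}. The statements about completed algebras in \cite[Thm.~2]{P22} and \cite[Thm.~2]{BS} follow from our proof (Corollary~\ref{c:complete}). In general, however, Theorem~\ref{m:cy} is false for the completed algebra (Example~\ref{eg:annulus}).

Write $(\sQ,\sW)$ for the quiver with potential obtained by deleting the frozen vertices, and $\GP(B)$ for the category of Gorenstein projective $B$-modules (Definition~\ref{d:gp}).

\begin{mainthm}[Theorems~\ref{t:cat}, \ref{t:noloops} and \ref{t:character}, Corollary~\ref{c:rigid}]\label{m:cat}
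Let $Q$ be a consistent dimer model on a surface with non-empty boundary, and assume that $A/\ideal{e}$ is finite-dimensional.
\begin{enumerate}
\item The Frobenius category $\GP(B)$ is stably $2$-Calabi--Yau, and $eA$ is a cluster-tilting object with $\End_B(eA)^\op\cong A$. The stable category $\sGP(B)$ is equivalent to Amiot's cluster category of $(\sQ,\sW)$.
\item The potential $\sW$ is rigid. If $\KK$ is algebraically closed, no cluster-tilting object of $\sGP(B)$, reachable or not, has a loop or $2$-cycle in its quiver.
\item Suppose that $\KK=\CC$ and $Q$ has no unfrozen loops. Then a cluster character on $\GP(B)$ induces a bijection from the reachable rigid indecomposable objects of $\sGP(B)$ to the mutable cluster variables of $\mathscr{A}_Q$, taken up to frozen Laurent monomials. If $A/\ideal{F_1}$ is finite-dimensional, each cluster variable is itself the character of a module representing the corresponding object.
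\end{enumerate}
\end{mainthm}

The remaining hypothesis is necessary for (1), since $A/\ideal{e}$ is then a stable endomorphism algebra in a stably Hom-finite category. In the disc both finiteness conditions are automatic, and we obtain an uncompleted form of Pressland's categorification. Without completion $\GP(B)$ need not be Krull--Schmidt, which is why the bijection is formulated in the stable category.

\subsection{Marked surfaces}

Fock and Goncharov \cite{FG} attach to a marked surface $S$ and an integer $k\geq2$ a cluster algebra of functions on the space of decorated twisted $\mathrm{SL}_k$-local systems. Its initial quivers come from dimer models; see Goncharov \cite{Go}, and Baur--King--Marsh \cite[\S13]{BKM} for $k=2$. Unless $S$ is a disc, these models fail the hypothesis of \cite{BS}, and if $\chi(S)<0$ they have no perfect matching at all (Remark~\ref{r:matchings}). Our results apply to all of them.

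\begin{mainthm}[Theorem~\ref{t:FG}]\label{m:FG}
Let $S$ be a triangulated marked surface with non-empty boundary and no punctures, and let $k\geq2$. The associated dimer model satisfies all of the conditions on $Q$ and $A$ in Theorem~\ref{m:cat}. Thus, over $\CC$, the exact category $\GP(B)$ categorifies the Fock--Goncharov cluster algebra of $(\mathrm{SL}_k,S)$ with its boundary coefficients. Moreover, the amalgamated potential on the Fock--Goncharov quiver, frozen vertices included, is rigid and hence non-degenerate.
\end{mainthm}

Earlier rigidity theorems include those of Labardini-Fragoso \cite{LF} for triangulated surfaces with boundary, corresponding to $k=2$, and of Chang--Zhang \cite{CZ} for Grassmannians.

\subsection{Higgs categories}

Keller and Wu \cite{KW} categorify cluster algebras with coefficients by Higgs categories, which in general are only extriangulated. Their bijection with cluster variables assumes that the potential is non-degenerate. If the complete relative Ginzburg algebra is concentrated in degree $0$, they identify the Higgs category with a subcategory of the Gorenstein projective modules over the boundary algebra, and with the whole category under a coherence assumption. This criterion already fails for a triangulated annulus, by Example~\ref{eg:annulus}.

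Christ \cite{Chr1,Chr2} has described Higgs categories for marked surfaces in all simply-laced Dynkin types. In \cite[\S1.4]{Chr2} he lists non-degeneracy of the amalgamated potential as a step still needed for a full categorification. Theorem~\ref{m:FG} proves this for the type $\mathsf{A}$ potential described in Section~\ref{s:FG}.

\medskip

Section~\ref{s:dimers} contains the definitions, and Section~\ref{s:cy} the proof of Theorem~\ref{m:cy}. The three parts of Theorem~\ref{m:cat} are proved in Sections~\ref{s:cat}, \ref{s:loops} and \ref{s:character}. Section~\ref{s:FG} treats marked surfaces.

\section{Dimer models and their dimer algebras}\label{s:dimers}

An arrow $a$ goes from $s(a)$ to $h(a)$. Paths are composed from right to left, and modules are left modules.

\begin{defn}[cf.\ \cite{BKM,BS}]
Let $\Sigma$ be a compact connected oriented surface other than the sphere. A \emph{dimer model} on $\Sigma$ is a finite quiver $Q$ forming the $1$-skeleton of a cell decomposition of $\Sigma$, in which each face is bounded by an oriented cycle of length at least $2$. The vertices and arrows in $\partial\Sigma$ form the \emph{frozen} subquiver $F$. We write $Q_0^\mut=Q_0\setminus F_0$ for the \emph{mutable} vertices and $Q_1^\mut=Q_1\setminus F_1$ for the \emph{unfrozen} arrows.

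The potential $W$ is the sum of the anticlockwise face cycles minus the sum of the clockwise ones. An unfrozen arrow $a$ lies in one anticlockwise face cycle $ap_a^+$ and one clockwise face cycle $ap_a^-$, so $\partial_aW=p_a^+-p_a^-$. The \emph{dimer algebra} is
\[A=\KK Q/\ideal{p_a^+-p_a^-:a\in Q_1^\mut}.\]
We put $e=\sum_{v\in F_0}e_v$, $B=eAe$ and $\sA=A/\ideal{e}$, and write $J$ for the arrow ideal.
\end{defn}

A face lies on the same side of all of its arrows, so these arrows are distinct. Two paths are \emph{equivalent} if they are related by a sequence of substitutions $p_a^+\leftrightarrow p_a^-$, and the equivalence classes form a basis of $A$. If $Y$ is a set of vertices and arrows, then $A/\ideal{Y}$ has as a basis the classes no member of which meets $Y$. The face cycles based at a vertex $v$ all define the same element $t_v\in A$, and $t=\sum_vt_v$ is central.

\begin{defn}
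A dimer model is \emph{consistent} if each homotopy class of paths, with fixed endpoints, contains a path $p$ such that every path in the class is equal in $A$ to $t^mp$ for a unique $m\geq0$.
\end{defn}

This is called path-consistency, or weak consistency, in \cite{BS}. Let $\widetilde Q$ be the lift of $Q$ to the universal cover $\widetilde\Sigma$. A \emph{strand} is a maximal path in $\widetilde Q$ whose successive pairs of arrows are consecutive alternately in clockwise and in anticlockwise faces. Strands \emph{cross} at the arrows they share. At a frozen arrow one strand starts and one ends.

\begin{thm}[{\cite[Thm.~1]{BS}}]\label{t:BS}
A dimer model is consistent if and only if no strand is closed, no strand crosses itself, and no two strands run in the same direction from one of their crossings to another.
\end{thm}

We use this only in Section~\ref{s:FG}. Until then, $Q$ is a consistent dimer model.

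A \emph{degree function} is a map $\deg\colon\widetilde Q_1\to\ZZ$, extended additively to paths, for which each face cycle has degree $1$. Negative values are allowed. Degree functions exist because $H^2(\widetilde\Sigma;\ZZ)=0$. If $\partial\Sigma\neq\varnothing$ then $H^2(\Sigma;\ZZ)=0$, and we may choose one pulled back from $Q$.

\begin{lem}\label{l:thin}
If $p$ and $q$ are paths in $\widetilde Q$ with the same endpoints and $m=\deg q-\deg p\geq0$, then $q=t^mp$ in $A$. Every non-constant cycle in $\widetilde Q$ has positive degree.
\end{lem}
\begin{proof}
The first claim follows from the definition by comparing degrees. A constant path is alone in its equivalence class, so it is the distinguished path of its homotopy class. Any other cycle in that class is therefore $t^me_v$ with $m\geq1$.
\end{proof}

\begin{lem}\label{l:nilpotent}
Let $Y$ be a non-empty set of vertices and arrows. Then $t$ is nilpotent in $A/\ideal{Y}$. If $A/\ideal{Y}$ is finite-dimensional, then its arrow ideal is nilpotent.
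\end{lem}
\begin{proof}
Every arrow lies on a cycle, so from any vertex $v$ there is a path meeting $Y$, say of length $N$. Follow it, and then undo its arrows in reverse order by completing each to a face cycle. The result represents $t^Ne_v$, which therefore lies in $\ideal{Y}$. If a path of length $\ell$ is non-zero in $A/\ideal{Y}$, then so are its $\ell+1$ initial subpaths. These are pairwise inequivalent by Lemma~\ref{l:thin}, so $\ell<\dim A/\ideal{Y}$.
\end{proof}

\section{The Calabi--Yau property}\label{s:cy}

Write $\otimes$ for the tensor product over $\KK Q_0$. Let $V_0,\dots,V_3$ be the $\KK Q_0$-bimodules with bases given respectively by the $e_v$, the arrows, symbols $\rho_a\colon h(a)\to s(a)$ for $a\in Q_1^\mut$, and symbols $\omega_v\colon v\to v$ for $v\in Q_0^\mut$. As in \cite[\S3]{P22}, let $\bP(A)$ be the complex of projective bimodules
\[A\otimes V_3\otimes A\xrightarrow{\mu_3}A\otimes V_2\otimes A\xrightarrow{\mu_2}A\otimes V_1\otimes A\xrightarrow{\mu_1}A\otimes V_0\otimes A,\]
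where
\begin{align*}
\mu_1(1\otimes a\otimes1)&=1\otimes e_{h(a)}\otimes a-a\otimes e_{s(a)}\otimes1,\\
\mu_2(1\otimes\rho_a\otimes1)&=\Delta(p_a^+)-\Delta(p_a^-),\\
\mu_3(1\otimes\omega_v\otimes1)&=\sum_{s(a)=v}1\otimes\rho_a\otimes a-\sum_{h(a)=v}a\otimes\rho_a\otimes1,
\end{align*}
and $\Delta(a_m\cdots a_1)=\sum_ia_m\cdots a_{i+1}\otimes a_i\otimes a_{i-1}\cdots a_1$. Multiplication gives an augmentation $\bP(A)\to A$, and we must show that this is a resolution.

The proofs in \cite{P22,BS} rely on a grading in which all arrows have positive degree. Here no such grading need exist, and a path may be equivalent to infinitely many others. We borrow from Davison \cite{Da} the grading by equivalence classes of paths. We then embed all graded pieces of $\bP(A)$ in a single chain complex, whose homology is controlled by the topology of $\widetilde\Sigma$.

Let $\widehat Q$ be the quiver with vertex set $\widetilde Q_0\times\ZZ$ and an arrow $(s(a),n)\to(h(a),n+\deg a)$ for each $a\in\widetilde Q_1$ and $n\in\ZZ$. It covers $Q$, and has an automorphism $\sigma\colon(v,n)\mapsto(v,n+1)$. By Lemma~\ref{l:thin} it has no oriented cycles, and two paths starting at the same vertex have equivalent images in $Q$ if and only if they end at the same vertex. Write $x\leq y$ if there is a path from $x$ to $y$.

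\begin{defn}
The complex $C$ has as a basis the following \emph{cells}, each with a source and a target in $\widehat Q_0$:
\begin{itemize}
\item in degrees $0$ and $1$, the vertices and arrows of $\widehat Q$;
\item in degree $2$, a cell $\rho_\alpha$ from $h(\alpha)$ to $\sigma s(\alpha)$ for each unfrozen arrow $\alpha$;
\item in degree $3$, a cell $\omega_u$ from $u$ to $\sigma u$ for each mutable vertex $u$.
\end{itemize}
Writing $|p|$ for the sum of the arrows of a path $p$, the differential is
\[\partial\alpha=h(\alpha)-s(\alpha),\qquad\partial\rho_\alpha=|p_\alpha^+|-|p_\alpha^-|,\qquad\partial\omega_u=\sum_{s(\alpha)=u}\rho_\alpha-\sum_{h(\alpha)=u}\rho_\alpha.\]
Here, for $\alpha$ lying over $a$, the path $p_\alpha^\pm$ is the lift of $p_a^\pm$ starting at $h(\alpha)$. For $x\leq y$, let $C[x,y]$ be the subcomplex spanned by cells with source $\geq x$ and target $\leq y$.
\end{defn}

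\begin{lem}\label{l:pieces}
We have $\bP(A)=\bigoplus_\gamma\bP_\gamma$, the sum being over equivalence classes of paths, where $\bP_\gamma\cong C[x,y]$ if $\gamma$ lifts to a path from $x$ to $y$.
\end{lem}
\begin{proof}
The complex $\bP(A)$ has a basis of composable triples $q\otimes\kappa\otimes p$, with $p$ and $q$ classes of paths and $\kappa$ a basis element of some $V_i$. Give this triple the class of $q\kappa p$, reading $\rho_a$ as $p_a^+$ and $\omega_v$ as $t_v$. The differentials preserve this class, which gives the decomposition.

Send a triple of class $\gamma$ to the lift of $\kappa$ whose source is the end of the lift of $p$ starting at $x$. Since classes of paths are determined by the endpoints of their lifts, this is a bijection onto the cells of $C[x,y]$. The formulae for the differentials correspond term by term.
\end{proof}

\begin{lem}\label{l:H2}
We have $H_2(C)=0$.
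\end{lem}
\begin{proof}
The terms of $C$ are free over $\KK[\sigma^{\pm1}]$. After choosing lifts, a $2$-chain is a finitely supported family $z=(z_a)$ of Laurent polynomials, indexed by the arrows of $\widetilde Q$, with $z_a=0$ for frozen $a$. Let $G_z$ be the undirected graph obtained from $\widetilde Q$ by deleting the arrows with $z_a\neq0$. Call a vertex \emph{enclosed} if its component in $G_z$ is finite and contains no frozen vertex. Since $G_z$ has finitely many components, there are finitely many enclosed vertices. Some vertex is not enclosed, because $\widetilde Q$ is infinite or has a frozen vertex.

If there is an enclosed vertex, then some arrow $a$ joins an enclosed vertex $v$ to a non-enclosed one. The vertex $v$ is mutable, and the coefficient of $a$ in $\partial\omega_v$ is a unit $\pm\sigma^j$. Subtracting a multiple of $\partial\omega_v$, we can arrange that $z_a=0$. Only the coefficients of arrows incident with $v$ change, so non-enclosed vertices remain so, while $v$ ceases to be enclosed. Hence every $2$-cycle is homologous to a $2$-cycle $z$ with no enclosed vertices. We claim that such a $z$ is zero.

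If not, divide $z$ by the largest possible power of $\sigma-1$. The result is still a cycle, with the same support, and the scalars $\zeta_a=z_a(1)$ are not all zero. Setting $\sigma=1$ in the equation $\partial z=0$ gives
\[\sum_f\pm\Big(\sum_{a\in f}\zeta_a\Big)|f|=0,\]
where $f$ runs over the face cycles of $\widetilde Q$. The chains $|f|$ are linearly independent, since $H_2(\widetilde\Sigma;\KK)=0$. Thus each inner sum vanishes, which says that $\zeta$ is a finitely supported $1$-cocycle of $(\widetilde\Sigma,\partial\widetilde\Sigma)$. Poincar\'e--Lefschetz duality gives $H^1_c(\widetilde\Sigma,\partial\widetilde\Sigma;\KK)\cong H_1(\widetilde\Sigma;\KK)=0$. So $\zeta_a=\varphi(h(a))-\varphi(s(a))$ for a finitely supported function $\varphi$ vanishing at frozen vertices. This function is constant on each component of $G_z$, and each component is infinite or contains a frozen vertex. Hence $\varphi=0$ and $\zeta=0$, a contradiction.
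\end{proof}

\begin{lem}\label{l:convex}
The map $\partial\colon C_3\to C_2$ is injective. If $b\in C_3$ and $\partial b\in C[x,y]$, then $b\in C[x,y]$.
\end{lem}
\begin{proof}
Write $b=\sum_ub_u\omega_u$ with $b_u\in\KK$, and put $b_u=0$ for frozen $u$. The coefficient of $\rho_\alpha$ in $\partial b$ is $b_{s(\alpha)}-b_{h(\alpha)}$. A mutable vertex has both incoming and outgoing arrows, all unfrozen. If $b\neq0$, take $u$ minimal in its finite support and $\alpha$ with $h(\alpha)=u$. Then $\rho_\alpha$ occurs in $\partial b$, which proves injectivity.

Now let $\partial b\in C[x,y]$. Suppose that some $u$ has $b_u\neq0$ and $u\not\geq x$, and take a minimal one. For $\alpha$ with $h(\alpha)=u$, the cell $\rho_\alpha$ has source $u$, so does not occur in $\partial b$. Then $b_{s(\alpha)}=b_u\neq0$ and $s(\alpha)\not\geq x$, contradicting minimality. Similarly, suppose that $u$ is maximal subject to $b_u\neq0$ and $\sigma u\not\leq y$. For $\alpha$ with $s(\alpha)=u$, the cell $\rho_\alpha$ has target $\sigma u$, so $b_{h(\alpha)}=b_u$, contradicting maximality.
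\end{proof}

Recall from \cite[Defn.~2.4]{P17} that $A$ is \emph{bimodule internally $3$-Calabi--Yau} with respect to $e$ if two conditions hold. First, $A$ is perfect, of projective dimension at most $3$, over its enveloping algebra $A^{\mathrm{env}}$. Second, there is a morphism $A\to\RHom_{A^{\mathrm{env}}}(A,A^{\mathrm{env}})[3]$ whose cone $Z$ satisfies $\RHom(Z,M)=0$ for each complex $M$ of left or right modules with finite-dimensional total cohomology annihilated by $e$.

\begin{thm}\label{t:cy}
For any consistent dimer model, $\bP(A)\to A$ is a resolution, and $A$ is bimodule internally $3$-Calabi--Yau with respect to $e$.
\end{thm}
\begin{proof}
Exactness at $A$ and at the terms involving $V_0$ and $V_1$ holds for any quiver with relations \cite{BK}. Lemmas~\ref{l:H2} and \ref{l:convex} give $H_2(C[x,y])=H_3(C[x,y])=0$, so Lemma~\ref{l:pieces} gives exactness at the other two terms.

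The Calabi--Yau property follows as in \cite[Thm.~5.7]{P17}, by an argument which does not need completeness. The bimodule dual of $\bP(A)$, shifted by $3$, has generators indexed from left to right by $Q_0$, $Q_1$, $Q_1^\mut$ and $Q_0^\mut$, and its differentials are given by the same formulae up to sign. The inclusions on the first two terms and the projections on the last two define a chain map from $\bP(A)$ to this complex. Its kernel and cokernel have terms in $\add(Ae\otimes_\KK eA)$, so its cone has the required property.
\end{proof}

\begin{cor}\label{c:complete}
If every equivalence class of paths is finite, then the $J$-adic completion of $\bP(A)\to A$ is also a resolution. This holds if every arrow lies in a perfect matching, that is, in a set containing exactly one arrow from each face.
\end{cor}
\begin{proof}
The completion of $A$ is then $\prod_\gamma\KK\gamma$. The completed complex is the product of the finite-dimensional exact complexes $0\to\bP_\gamma\to\KK\gamma\to0$. For the last claim, the sum of all perfect matchings grades $A$ with arrows in positive degrees, which bounds the length of the paths in a class.
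\end{proof}

\section{Categorification}\label{s:cat}

From now on $\partial\Sigma\neq\varnothing$. In this section we assume that $\sA$ is finite-dimensional. By Lemma~\ref{l:nilpotent}, its simple modules are the vertex simples $S_v$ for $v\in Q_0^\mut$, and it coincides with the complete Jacobian algebra of $(\sQ,\sW)$.

\begin{defn}\label{d:gp}
Let $\GP(B)$ be the category of modules occurring as cycles in an exact complex of finitely generated projective $B$-modules which stays exact under $(-)^*=\Hom_B(-,B)$.
\end{defn}

Equivalently, $X\in\GP(B)$ if $X$ is reflexive, both $X$ and $X^*$ have resolutions by finitely generated projectives, and $\Ext^{>0}(X,B)=0=\Ext^{>0}(X^*,B)$. Over any ring this category is closed under extensions and summands, and is Frobenius with projective objects $\add B$; see \cite{Ch2}. For an Iwanaga--Gorenstein ring it is the category used in \cite{P22}. An object $T$ is \emph{cluster-tilting} if $\add T$ is functorially finite and equals both its left and its right $\Ext^1$-orthogonal.

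Let $\widehat\Gamma$ be the complete Ginzburg dg algebra of $(\sQ,\sW)$. Amiot's cluster category $\mathcal{C}$ is the quotient of $\per\widehat\Gamma$ by the objects with finite-dimensional total cohomology. Since $\sA$ is finite-dimensional, $\mathcal{C}$ is Hom-finite and $2$-Calabi--Yau, and $\widehat\Gamma\in\mathcal{C}$ is cluster-tilting with $\End_{\mathcal C}(\widehat\Gamma)^\op=\sA$ \cite[\S3]{Am}, \cite[Appendix]{KY}.

Put $T=eA$, $T_v=eAe_v$, $\sfH=\Hom_B(T,-)$ and $\sfG=\Ext^1_B(T,-)$. We follow the strategy of \cite{AmIR,P17}, but must prove the finiteness statements that Noetherianity provides there. Call an $A$-module \emph{perfect} if it has a finite resolution by finitely generated projectives.

\begin{lem}\label{l:ext}
Every $A$-module has projective dimension at most $3$. Each $M\in\fd\sA$ is perfect, and satisfies $\Ext^i_A(M,A)=0$ for $i\neq3$ and $\Ext^i_A(M,Ae)=0$ for all $i$.
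\end{lem}
\begin{proof}
For any module $M$, the complex $\bP(A)\otimes_AM$ is a projective resolution, with finitely generated terms if $\dim M<\infty$. For $M=S_v$ with $v$ mutable it reads
\begin{equation}\label{eq:res}
0\to Ae_v\to\bigoplus_{h(a)=v}Ae_{s(a)}\to\bigoplus_{s(a)=v}Ae_{h(a)}\to Ae_v.
\end{equation}
Up to signs, its $A$-dual is the corresponding resolution of the simple right module at $v$, which is annihilated by $e$. The claims follow by induction on length.
\end{proof}

\begin{lem}\label{l:compare}
If $N$ is a perfect $A$-module, then $eN$ has a resolution by finitely generated projective $B$-modules. The natural map $\Ext^i_A(N,P)\to\Ext^i_B(eN,eP)$ is bijective for $P=Ae$ and all $i$, and for $P=A$ and $i\leq1$.
\end{lem}
\begin{proof}
Put $N_0=N$. If $N_j$ is perfect, then $N_j/AeN_j\in\fd\sA$ is perfect, and hence so is $AeN_j$. In particular $AeN_j$ is finitely generated, so there is a surjection $L_j\to AeN_j$ with $L_j\in\add Ae$. Its kernel $N_{j+1}$ is again perfect. We obtain a complex $L=(\cdots\to L_1\to L_0)$ and a map $L\to N$ whose cone $Z$ has cohomology $H^{-j}(Z)=N_j/AeN_j$ for $j\geq0$, and none in positive degrees.

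Thus $eL$ is a projective resolution of $eN$, and $\Hom_A(L,P)=\Hom_B(eL,eP)$. The map in the statement fits in an exact sequence
\[\Hom(Z,P[i])\to\Ext^i_A(N,P)\to\Ext^i_B(eN,eP)\to\Hom(Z,P[i+1]).\]
By truncation and Lemma~\ref{l:ext}, we have $\Hom(Z,P[j])=0$ for all $j$ if $P=Ae$, and for $j\leq2$ if $P=A$.
\end{proof}

Taking $N=A$, and applying the same lemma to the opposite dimer model, we find that $eA$ and $Ae$ are dual under multiplication $eA\times Ae\to B$, and that
\begin{equation}\label{eq:T}
T\in\GP(B),\qquad\End_B(T)^\op=A,\qquad\Ext^1_B(T,T)=0.
\end{equation}
The stable endomorphism algebra of $T$ is therefore $\sA$. The next lemma takes the place of a coherence assumption.

\begin{lem}\label{l:approx}
Each $X\in\GP(B)$ fits in an exact sequence $0\to T_1\to T_0\to X\to0$ with $T_0,T_1\in\add T$. Consequently $\sfH X$ is perfect, of projective dimension at most $1$.
\end{lem}
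\begin{proof}
The module $X$ is the kernel of a map in $\add B$, so $\sfH X$ is the kernel of a map of projective $A$-modules. By Lemma~\ref{l:ext} its projective dimension is at most $1$. Adding a large free module to both terms of a projective resolution, we get a resolution $0\to A^{(I)}\to A^{(I')}\to\sfH X\to0$ for possibly infinite sets $I$ and $I'$. Multiplying by $e$ gives
\[0\to T^{(I)}\to T^{(I')}\to X\to0.\]
Since $X$ has a resolution by finitely generated projectives, $\Ext^1_B(X,-)$ commutes with direct sums. So this sequence is the pushout of some $0\to T^{I_0}\to T_0\to X\to0$ along the inclusion given by a finite subset $I_0\subseteq I$. Then $T^{(I')}\cong T_0\oplus T^{(I\setminus I_0)}$. As $T_0$ is finitely generated, it is a summand of a finite sum of copies of $T$. The sequence obtained stays exact under $\sfH$ by \eqref{eq:T}, which gives the last claim.
\end{proof}

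\begin{thm}\label{t:cat}
There is a triangle equivalence $\sGP(B)\to\mathcal{C}$ taking $T$ to $\widehat\Gamma$. Hence $\GP(B)$ is stably $2$-Calabi--Yau, and $T$ is a cluster-tilting object with $\End_B(T)^\op=A$.
\end{thm}
\begin{proof}
Let $\Gamma$ be the uncompleted relative Ginzburg algebra. This is the tensor algebra of $V_1\oplus V_2\oplus V_3$, placed in degrees $0$, $-1$ and $-2$, with
\[d\rho_a=p_a^+-p_a^-,\qquad d\omega_v=\sum_{s(a)=v}\rho_aa-\sum_{h(a)=v}a\rho_a.\]
We have $H^0(\Gamma)=A$, and the standard bimodule resolution of a tensor algebra identifies $A\otimes^{\mathbf L}_\Gamma A$ with $\bP(A)$. By Theorem~\ref{t:cy}, the cone $Z$ of $\Gamma\to A$ satisfies $Z\otimes^{\mathbf L}_\Gamma A=0$. The functor $-\otimes^{\mathbf L}_\Gamma A$ preserves the highest non-zero cohomology group, so $Z=0$ and $\Gamma\to A$ is a quasi-isomorphism.

Deleting frozen vertices defines a map $\Gamma\to\widehat\Gamma$, and so a triangle functor
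\[\Theta\colon\per A\simeq\per\Gamma\to\per\widehat\Gamma\to\mathcal{C}.\]
It kills $Ae$ and takes $A$ to $\widehat\Gamma$, inducing the projection $A\to\sA$ on endomorphisms. For mutable $v$, the $\Gamma$-module $S_v$ is resolved by the cone of the inclusion $\bigoplus_\kappa\Gamma\kappa\to\Gamma e_v$, where $\kappa$ runs over the generators starting at $v$. Extension of scalars turns this into the analogous resolution of $S_v$ over $\widehat\Gamma$. Hence $\Theta$ kills $\fd\sA$.

For an exact sequence $0\to X\to E\to X'\to0$ in $\GP(B)$, the map $\sfH E/\sfH X\to\sfH X'$ is injective. Its cokernel is finitely generated and annihilated by $e$, so $\Theta$ inverts it. Thus $\Theta\sfH$ takes short exact sequences naturally to triangles. It also kills projectives, so it induces a triangle functor $\Psi\colon\sGP(B)\to\mathcal{C}$ \cite[\S2]{Ch1}. This restricts to an equivalence $\add T\to\add\widehat\Gamma$.

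We finish as in \cite{KR}. For any $X$, Lemma~\ref{l:approx} gives a triangle $T_1\to T_0\to X\to T_1[1]$. Since $T$ and $\widehat\Gamma$ are rigid, both $\underline{\Hom}(T,X)$ and $\Hom(\Psi T,\Psi X)$ are the cokernel of $\underline{\Hom}(T,T_1)\to\underline{\Hom}(T,T_0)$. So $\Psi$ is bijective on maps out of $T$. Applying the five lemma to such a triangle in the first variable shows that $\Psi$ is fully faithful. It is dense because each object of $\mathcal{C}$ is the cone of a map in $\add\widehat\Gamma$. Finally, $T$ is cluster-tilting in $\GP(B)$ because it is so in $\sGP(B)$ and has $B$ as a summand.
\end{proof}

\section{Rigidity, loops and $2$-cycles}\label{s:loops}

In the disc, loops and $2$-cycles are excluded in \cite[\S5]{P22} using that $e_vAe_v$ is generated by $t$, which fails on other surfaces. We show instead that finite-dimensionality allows every cycle to be pushed to the boundary. Two cycles are \emph{cyclically equivalent} if they are related by rotations and substitutions $p_a^+\leftrightarrow p_a^-$. They then agree in $A/[A,A]$.

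\begin{thm}\label{t:push}
Let $Y$ be a non-empty set of vertices and arrows such that $A/\ideal{Y}$ is finite-dimensional. Then every non-constant cycle in $Q$ is cyclically equivalent to one meeting $Y$.
\end{thm}
\begin{proof}
Call a cycle \emph{removable} if the conclusion holds for it. Rotating a face cycle shows that, for $m\geq1$, the cyclic class of $t^me_v$ does not depend on $v$. So non-constant null-homotopic cycles are removable. Since $t$ is central, multiplication by $t$ respects cyclic equivalence, and $tc$ is removable if $c$ is. By Lemma~\ref{l:nilpotent}, there is an $N$ such that $t^Nc$ is always removable. Hence, if the theorem fails, there is a non-removable cycle $c$ which is not null-homotopic and is not cyclically equivalent to any cycle $tc'$. We will show that all powers of $c$ survive in $A/\ideal{Y}$.

The group $\pi_1(\Sigma)$ is free, so $c$ generates an infinite cyclic subgroup. The corresponding cover of $\Sigma$ is orientable, and so becomes $\mathbb{R}^2\setminus\{0\}$ after adding an open collar. Choose this identification so that $c$ lifts to a cycle with winding number $1$ about $0$. Let $\mathcal{Z}$ be the cyclic equivalence class of this lift in the lifted quiver, and let $R$ be the subquiver formed by the union of its members. No vertex or arrow of $R$ lies over $Y$. Use a degree function pulled back from $Q$, write $w$ for the winding number about $0$, and put
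\[\delta(z)=\deg z-w(z)\deg c.\]
This is additive on cellular $1$-cycles and vanishes on $\mathcal{Z}$.

\emph{Step 1: every simple oriented cycle $z$ in $R$ belongs to $\mathcal{Z}$.} Choose $c_1\in\mathcal{Z}$ based at the same vertex as $z$. Since $z$ is simple, $w(z)\in\{0,\pm1\}$. If $w(z)=0$ then $z$ is null-homotopic, and if $w(z)=-1$ then $zc_1$ is. In both cases $\delta(z)>0$ by Lemma~\ref{l:thin}. If $w(z)=1$ then $z$ is homotopic to $c_1$. In this case $\delta(z)<0$ would give $c_1=t^{-\delta(z)}z$, against the choice of $c$, while $\delta(z)=0$ gives $z\in\mathcal{Z}$. So $\delta\geq0$ on simple oriented cycles in $R$, with equality only on members of $\mathcal{Z}$.

Now choose, for each arrow of $z$, a member of $\mathcal{Z}$ containing it, and let $z^+$ be the sum of these as a $1$-chain. Then $z^+-z$ is a non-negative $1$-cycle supported in $R$, hence a sum of simple oriented cycles in $R$. Therefore $\delta(z)\leq\delta(z^+)=0$, and $z\in\mathcal{Z}$.

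\emph{Step 2: for an unfrozen arrow $a$ of the cover, if one of $p_a^+$ and $p_a^-$ lies in $R$, then so does the other.} Let $p$ be the one lying in $R$, and $f$ the face bounded by $ap$. Take a non-negative $1$-cycle $z$ supported in $R$ and containing each arrow of $p$. Let $\varphi$ be the function on the complement of $z$ in $\mathbb{R}^2$ giving the winding number of $z$ about each point. It is constant on $f$, and is strictly larger on the left of each arrow of $z$ than on its right. Put
\[U=\begin{cases}\{\varphi\geq\varphi(f)\}&\text{if $f$ is on the left of $p$,}\\ \{\varphi>\varphi(f)\}&\text{if $f$ is on the right of $p$.}\end{cases}\]
The oriented boundary $z'$ of $U$ is the sum of those arrows of $z$ having $U$ on their left but not on their right. It is a non-negative $1$-cycle containing every arrow of $p$, and
\[w(z')=\mathbf{1}_U(0)-\mathbf{1}_U(\infty)\leq1.\]
By Step 1, $z'$ is a sum of simple cycles from $\mathcal{Z}$, each of winding number $1$. It is therefore a single simple cycle in $\mathcal{Z}$. The arrows of $p$ are distinct, so $p$ is a subpath of a rotation of $z'$. Substituting the other path for $p$ gives another member of $\mathcal{Z}$, which proves Step 2.

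By Step 2, any path equivalent to a path in $R$ lies in $R$. So no path equivalent to a power of $c$ meets $Y$. The powers of $c$ are pairwise non-homotopic, and are thus linearly independent in $A/\ideal{Y}$, a contradiction.
\end{proof}

A Jacobi-finite quiver with potential is \emph{rigid} if every non-constant cycle is a sum of commutators in its Jacobian algebra. If the quiver has no loops, rigidity implies that the reduced part is \emph{non-degenerate}, meaning that neither it nor any of its iterated mutations has a $2$-cycle \cite[\S\S6, 8]{DWZ1}.

\begin{cor}\label{c:rigid}
Let $Y$ be a non-empty set of frozen vertices and frozen arrows with $\dim A/\ideal{Y}<\infty$. Let $(Q_Y,W_Y)$ be the ordinary quiver with potential obtained by deleting $Y$, the arrows incident with vertices in $Y$, and the terms of $W$ meeting $Y$. Then $(Q_Y,W_Y)$ is Jacobi-finite and rigid. In particular, $(\sQ,\sW)$ is rigid if $\dim\sA<\infty$.
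\end{cor}
\begin{proof}
The algebra $A/\ideal{Y}$ is the quotient of $\KK Q_Y$ by the $\partial_aW_Y$ with $a$ unfrozen, and its arrow ideal is nilpotent. So it surjects onto the complete Jacobian algebra of $(Q_Y,W_Y)$. Now apply Theorem~\ref{t:push}.
\end{proof}

Rigidity also controls the cluster-tilting objects which are not mutations of $T$. The end of the next proof is the trace argument behind \cite[Prop.~3.11]{GLS}.

\begin{thm}\label{t:noloops}
Assume that $\KK$ is algebraically closed and $\dim\sA<\infty$. Then the quiver of any basic cluster-tilting object $T'\in\sGP(B)$ has no loops or $2$-cycles. Hence $\sGP(B)$ has a cluster structure in the sense of \cite[\S II.1]{BIRS}.
\end{thm}
\begin{proof}
Like $T$, the object $T'$ has $n=|Q_0^\mut|$ indecomposable summands in $\sGP(B)$ \cite{DK}. Represent it by a module having $B$ as a summand. Let $A'=\End_B(T')^\op$, and let $\Lambda$ be its stable quotient. The sequence of Lemma~\ref{l:approx} for $T'$ shows that $\End_A(\sfH T')^\op=A'$ and that $\Ext^1_A(\sfH T',\sfH T')$ embeds in $\Ext^1_B(T',T')=0$. There is also an exact sequence $0\to T\to T'_0\to T'_1\to0$ with $T_i'\in\add T'$, which stays exact under $\sfH$. So $\sfH T'$ is a tilting module.

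By derived invariance of Hochschild homology \cite{Ke}, the Hattori--Stallings trace gives an isomorphism $A'/[A',A']\to A/[A,A]$. It is compatible with the maps from $B/[B,B]$, because $\sfH B=Ae$. Passing to cokernels and using Corollary~\ref{c:rigid}, we get
\[\dim\Lambda/[\Lambda,\Lambda]=\dim\sA/[\sA,\sA]=n.\]
Thus a linear form on $\Lambda$ vanishing on commutators and on the vertex idempotents is zero.

Write $\Lambda=\KK Q'/I$ with $I$ admissible, and let $J'$ be the arrow ideal of $\KK Q'$. The coefficient of a loop would be a non-zero form of the above kind, so $Q'$ has no loops. The two exchange triangles at a vertex $i$ therefore give the start of a projective resolution of $S_i$, whose term in degree $2$ has no summand $\Lambda e_i$. Hence $\Ext^2_\Lambda(S_i,S_i)=0$, which means that $e_iIe_i\subseteq IJ'+J'I\subseteq J'^3$. If $ab$ were a $2$-cycle, the sum of the coefficients of $ab$ and $ba$ would then vanish on $I$, and define another non-zero form of the above kind. The last claim follows by \cite[Thm.~II.1.6]{BIRS}.
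\end{proof}

\section{Cluster characters}\label{s:character}

In this section $\KK=\CC$, the algebra $\sA$ is finite-dimensional, and $Q$ has no unfrozen loops. The cluster algebra $\mathscr{A}_Q$ has initial variables $x_v$ for $v\in Q_0$, frozen when $v\in F_0$, and exchange matrix $b_{uv}=\#\{v\to u\}-\#\{u\to v\}$. Put $\hat y_v=\prod_ux_u^{b_{uv}}$.

For a perfect $A$-module $N$, define $[N]\in\ZZ^{Q_0}$ by $[N]_v=\sum_i(-1)^i\dim\Ext^i_A(N,S_v)$. This is additive on exact sequences, and \eqref{eq:res} gives $x^{-[S_v]}=\hat y_v$ for mutable $v$. For a finite-dimensional module $M$, let $\mathcal{F}_M(y)=\sum_d\chi(\mathrm{Gr}_d(M))y^d$ be the generating function of Euler characteristics of its quiver Grassmannians.

\begin{defn}[cf.\ \cite{FK,Pa}]
For $X\in\GP(B)$, put $\Phi(X)=x^{[\sfH X]}\mathcal{F}_{\sfG X}(\hat y)$.
\end{defn}

By Lemma~\ref{l:approx}, the mutable part of $[\sfH X]$ is the \emph{index} of $X$ in $\sGP(B)$, namely the difference of the multiplicity vectors of $T_0$ and $T_1$. An object of $\sGP(B)$ is \emph{reachable} if it is a summand of an iterated mutation of $T$. We use the following known results.

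\begin{thm}\label{t:known}
Let $(Q',W')$ be a rigid Jacobi-finite quiver with potential, without loops. For a module $M$ over its Jacobian algebra, put $g(M)_v=\dim\Ext^1(S_v,M)-\dim\Hom(S_v,M)$.
\begin{enumerate}
\item \cite[\S\S5, 7, 10]{DWZ2} Each non-initial cluster variable for $Q'$ has $g$-vector $g(M)$ and $F$-polynomial $\mathcal{F}_M$, for a module $M$ which is $\tau^{-1}$-rigid, i.e.\ $\Hom(\tau^{-1}M,M)=0$.
\item \cite[Thm.~5.5]{AIR} A $\tau^{-1}$-rigid module $M$ is determined by $g(M)$.
\item \cite{Pl,CKLP} Mutating the canonical cluster-tilting object $T'$ of the cluster category in parallel with the initial seed gives bijections from reachable indecomposable objects to cluster variables, and from reachable basic cluster-tilting objects to clusters. The variable corresponding to $X$ has the index of $X$ as its $g$-vector, and has $F$-polynomial $\mathcal{F}_{\Ext^1(T',X)}$.
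\end{enumerate}
\end{thm}

\begin{thm}\label{t:character}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item It is a cluster character with $\Phi(T_v)=x_v$. That is, $\Phi(X\oplus X')=\Phi(X)\Phi(X')$, and if $\dim\Ext^1_B(X,X')=1$ then $\Phi(X)\Phi(X')=\Phi(E)+\Phi(E')$, for $E$ and $E'$ the middle terms of the non-split extensions in the two directions.
\item If $X$ is indecomposable and reachable in $\sGP(B)$, then $\Phi(X)$ is a frozen Laurent monomial times a cluster variable $z_X$ of $\mathscr{A}_Q$. The map $X\mapsto z_X$ is a bijection from the stable isomorphism classes of such objects to the mutable cluster variables. It induces a bijection, compatible with mutation, from reachable basic cluster-tilting objects to clusters.
\item If $A/\ideal{F_1}$ is finite-dimensional, each of these stable isomorphism classes contains a module $X$ with $\Phi(X)=z_X$.
\end{enumerate}
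\end{thm}
\begin{proof}
(1) Only the last formula needs proof. A submodule $N\subseteq\sfG E$, for $0\to X\to E\to X'\to0$, has a preimage $U\subseteq\sfG X$ and an image $U'\subseteq\sfG X'$, and similarly for $E'$. Palu \cite[\S\S4--5]{Pa} shows, in any Hom-finite $2$-Calabi--Yau category with a cluster-tilting object, that each pair $(U,U')$ arises from exactly one of $E$ and $E'$, and that the corresponding submodules form an affine space. It remains to compare exponents. With $K=\ker(\sfG X\to\sfG E)$, we have exact sequences
\[0\to\sfH X\to\sfH E\to\sfH X'\to K\to0,\qquad0\to K\to U\to N\to U'\to0.\]
Hence $[\sfH E]-[N]=[\sfH X]-[U]+[\sfH X']-[U']$, as required.

(2) By Theorem~\ref{t:cat} and Corollary~\ref{c:rigid}, we may apply Theorem~\ref{t:known}(3) to $\sGP(B)$. By the separation formula \cite[Cor.~6.3]{FZ}, a cluster variable of $\mathscr{A}_Q$ is determined by its $g$-vector $g$ and $F$-polynomial $\mathcal{F}$, and equals $x^g\mathcal{F}(\hat y)$ up to a frozen Laurent monomial. So $X\mapsto z_X$ is well-defined and surjective, and $\Phi(X)$ has the stated form. Injectivity, for both variables and clusters, follows on setting the frozen variables to $1$.

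(3) Since $\GP(B)$ need not be Krull--Schmidt, we use a grading to choose $X$. A maximal tree in $Q$ and a degree function on $Q$ grade $A$ by the group $\pi_1(\Sigma)\times\ZZ$. By Lemma~\ref{l:thin}, the homogeneous components of each $e_wAe_v$ have dimension at most $1$, and $Je_v$ is the unique maximal graded submodule of $Ae_v$. Hence finitely generated graded $A$-modules have graded projective covers. Moreover, finitely generated graded $B$-modules have finite-dimensional graded endomorphism rings, and so are finite sums of graded indecomposables.

Each reachable object is represented by a graded module, by induction on the number of mutations. Indeed, suppose that the summands $T'_j$ of a cluster-tilting object are graded. The stable maps from $\bigoplus_{j\neq i}T'_j$ to $T'_i$ form a module over the stable endomorphism algebra of this sum. An irredundant set of homogeneous generators $T_j'\to T_i'$ gives a graded map $U\to T'_i$, which is a minimal right approximation in $\sGP(B)$. Add to it a graded surjection from a finitely generated projective. The kernel is a graded module representing the mutation of $T'_i$.

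So we may take $X$ graded and graded-indecomposable. If $z_X=x_v$ is initial we take $X=T_v$, so assume that it is not, and put $M=\sfG X$. Let $0\to P_1\to P_0\to\sfH X\to0$ be the minimal graded projective resolution. The module $\sfH X$ has no non-zero graded projective summand, since $X=e\sfH X$ is graded-indecomposable and not in $\add T$. Applying $\Hom_A(-,A)$ therefore gives a minimal graded presentation of
\[\Ext^1_A(\sfH X,A)\cong\Ext^1_B(X,T)\cong\mathrm{D}M,\]
where $\mathrm{D}$ is linear duality and we used Lemma~\ref{l:compare} and Theorem~\ref{t:cat}. As $\Tor^A_i(\mathrm{D}M,S_v)\cong\mathrm{D}\Ext^i_A(S_v,M)$, minimality gives
\begin{equation}\label{eq:g}
[\sfH X]_v=\dim\Ext^1_A(S_v,M)-\dim\Hom_A(S_v,M)\qquad\text{for all }v\in Q_0.
\end{equation}
Frozen arrows act as zero on any extension of $S_v$ by $M$, because $eM=0$. So \eqref{eq:g} may equally be computed over $A^\circ=A/\ideal{F_1}$.

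By Corollary~\ref{c:rigid}, $A^\circ$ is the Jacobian algebra of a rigid potential on the quiver $Q^\circ=Q\setminus F_1$. The element $z_X$ is a cluster variable for $Q^\circ$, viewed as a quiver without frozen vertices. Theorem~\ref{t:known}(1) gives $z_X=x^{g(M^\circ)}\mathcal{F}_{M^\circ}(\hat y)$ for a $\tau^{-1}$-rigid $A^\circ$-module $M^\circ$. Only vertices of $\sQ$ are mutated to reach $z_X$, so its $F$-polynomial and the mutable part of its $g$-vector are those computed from $\sQ$. It follows that $M^\circ$ is an $\sA$-module and, by \eqref{eq:g}, that it has the same $g$-vector over $\sA$ as $M$.

Now $M^\circ$ remains $\tau^{-1}$-rigid over the quotient $\sA$ \cite[Lem.~2.1]{AIR}, and $M$ is $\tau^{-1}$-rigid because $X$ is rigid \cite[\S4]{AIR}. Theorem~\ref{t:known}(2) gives $M\cong M^\circ$. By \eqref{eq:g}, we conclude that $\Phi(X)=z_X$.
\end{proof}

\section{Relationship to higher Teichm\"uller theory}\label{s:FG}

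Let $S$ be a compact connected oriented surface with non-empty boundary, with finitely many marked points, all on $\partial S$ and at least one on each boundary component. Fix an ideal triangulation of $S$ and an integer $k\geq2$.

\begin{defn}[cf.\ \cite{FG,Go,BKM}]\label{d:FG}
In a triangle with corners $i,j,l$ in clockwise order, take as vertices the formal sums $\alpha i+\beta j+\gamma l$ with non-negative integer coefficients summing to $k$, omitting $ki$, $kj$ and $kl$. Draw an arrow whenever one vertex is obtained from another by moving a unit from $i$ to $j$, from $j$ to $l$, or from $l$ to $i$. Along each interior edge, identify the vertices of the two triangles but keep both sets of arrows, so that opposite pairs bound anticlockwise digons.

Around a marked point $m$, the arrows between the vertices $(k-1)m+i$ in successive triangles form a path from one boundary edge to the other. Add a \emph{corner arrow} closing this path to a clockwise face. The result is a dimer model $Q$ on a surface homeomorphic to $S$.
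\end{defn}

The frozen vertices are those on boundary edges. The frozen arrows are the corner arrows and the arrows along boundary edges. There are no unfrozen loops, because each triangle has three distinct sides. After cancelling $2$-cycles and ignoring arrows between frozen vertices, $Q$ is the quiver of \cite{FG}, so $\mathscr{A}_Q$ is the Fock--Goncharov cluster algebra.

Let $Y$ be the set of corner arrows. Then $W_Y$ is the signed sum of the small triangles and the digons, and we call it the \emph{amalgamated potential}. Its reduction replaces each digon and the two adjacent triangles by a quadrilateral.

\begin{thm}\label{t:FG}
The model $Q$ is consistent, and $A/\ideal{Y}$ is finite-dimensional. Consequently $A/\ideal{F_1}$ and $\sA$ are finite-dimensional, Theorems~\ref{m:cy} and \ref{m:cat} apply in full, and $(Q_Y,W_Y)$ is Jacobi-finite and rigid.
\end{thm}
\begin{proof}
We work in the universal cover. It is a union of triangulated polygons, so its marked points have a clockwise cyclic order. Each marked point lies in finitely many triangles. Every arrow, including a corner arrow, moves a unit between two distinct marked points.

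\emph{Consistency.} For consecutive arrows in a clockwise face, the marked point gaining a unit along the first loses one along the second. In an anticlockwise face, the point losing a unit along the first regains it along the second. So a strand consists of the arrows changing the coefficient of a fixed marked point $m$ between $r-1$ and $r$, for some $1\leq r\leq k-1$. It runs once through each triangle at $m$, parallel to the opposite side, turning about $m$ in a sense independent of $m$ and $r$. In particular it is not closed and does not cross itself.

Two strands about the same marked point share no arrow. Strands about $m\neq m'$ share at most one arrow in each triangle containing both $m$ and $m'$, and possibly some corner arrows. If there are two such triangles, the strands cross the edge $mm'$ in opposite directions, so visit them in opposite orders. At a corner arrow one strand starts and the other ends. Thus two strands never run in the same direction between crossings, and Theorem~\ref{t:BS} applies.

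\emph{Finite-dimensionality.} Let $v$ and $w$ be vertices lying in triangles with no common corner. We claim that every path from $v$ to $w$ vanishes in $A/\ideal{Y}$. For fixed $v$ this covers all but finitely many $w$, so the claim suffices by Lemmas~\ref{l:thin} and \ref{l:nilpotent}.

Label the corners of the two triangles by $i,j,l$ and $l',j',i'$, so that these six points are in clockwise order. Cut the cyclic order just before $i$, obtaining a linear order with $i<j<l<l'<j'<i'$. Call an arrow \emph{increasing} if it moves a unit to a larger marked point. Each face has exactly one non-increasing arrow, so counting such arrows is a non-negative degree function. By Lemma~\ref{l:thin}, if $p$ is a path of increasing arrows from $v$ to $w$, then every path from $v$ to $w$ equals some $t^np$. It is therefore enough to find such a $p$ containing a corner arrow.

The triangles on the path in the dual tree between our two triangles form a polygon. Let $l=l_0<l_1<\dots<l_r=l'$ be its consecutive corners from $l$ to $l'$. We assemble $p$ from the following paths of increasing arrows.
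\begin{enumerate}
\item Start at $v$. While the coefficient of $l$ is less than $k-1$, move a unit from $j$ to $l$ if possible, and from $i$ to $j$ otherwise. This avoids the omitted points, and ends at $(k-1)l+i$ or $(k-1)l+j$. Dually, $w$ can be reached from $(k-1)l'+i'$ or $(k-1)l'+j'$.
\item If $m'<m<m''$ and both $m'$ and $m''$ are joined to $m$ by edges, follow the face at $m$ from $(k-1)m+m'$ to $(k-1)m+m''$. The single unit moves through the neighbours of $m$ in increasing order, and the step on which it jumps over $m$ is the corner arrow.
\item Go from $(k-1)l_s+l_{s+1}$ to $l_s+(k-1)l_{s+1}$ along the side $l_sl_{s+1}$, using the arrows of the adjacent triangle of the polygon.
\end{enumerate}
Beginning and ending with (1), and alternating (2) at $l_0,\dots,l_r$ with (3), gives the required path.

The remaining statements follow from $\ideal{Y}\subseteq\ideal{F_1}\subseteq\ideal{e}$ and Corollary~\ref{c:rigid}.
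\end{proof}

\begin{rem}\label{r:matchings}
Suppose that the triangulation has $N$ triangles, $E$ interior edges and $n$ marked points. Then $3N=2E+n$ and $\chi(S)=N-E$. The model has $N\binom{k+1}{2}-3N+n$ clockwise faces and $N\binom{k}{2}+(k-2)E$ anticlockwise faces, and the difference of these numbers is $k\chi(S)$. Frozen arrows lie only in clockwise faces, so a perfect matching contains exactly $k\chi(S)$ of them. Hence on the annulus no frozen arrow lies in a perfect matching, and if $\chi(S)<0$ there are no perfect matchings.
\end{rem}

We close by showing that non-Noetherian algebras do occur, and that the dimer algebra cannot be replaced by its completion in Theorem~\ref{m:cy}.

\begin{eg}\label{eg:annulus}
Take $k=2$ and the annulus with one marked point on each boundary component. The quiver has mutable vertices $1,2$, frozen vertices $f,f'$, arrows
\[1\xrightarrow{a}2\xrightarrow{b}f\xrightarrow{c}1,\qquad1\xrightarrow{a'}2\xrightarrow{b'}f'\xrightarrow{c'}1,\]
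and frozen loops $x$ at $f$ and $y$ at $f'$. The potential is $W=cba+c'b'a'-xba'c-yb'ac'$. The relations $ac=a'cx$ and $b'a'=yb'a$ show that $q=b'ac$ satisfies
\[q=yqx.\]
Thus $Aq\subseteq Aqx\subseteq Aqx^2\subseteq\cdots$, and the inclusions are strict because $\widehat Q$ has no oriented cycles. So $A$ is not Noetherian, and the same argument applies to $B$.

The same equation puts $q$ in every power of $J$, so $q=0$ in the completion $\widehat A$. There we have $t_1c=cbac=c'yq=0$, and by symmetry $t_1c'=0$. But $t_1\neq0$ in $\widehat A$, since its class consists of just the four paths $cba$, $c'yb'a$, $c'b'a'$ and $cxba'$. Hence $t_1\widehat A$ is the simple right module $S_1$ at a mutable vertex. If $\widehat A$ were internally $3$-Calabi--Yau, then $\Hom(S_1,\widehat A)$ would be dual to $\Ext^3(\widehat A,S_1)=0$. So it is not. Since the first map of \eqref{eq:res} fails to be injective over $\widehat A$, the complete relative Ginzburg algebra is not concentrated in degree $0$ either.
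\end{eg}

\end{document}
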